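\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sk}{\mathsf k}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lower bounds for the twisted Selberg divisor]{Fractal lower bounds for the divisor of the twisted Selberg zeta function}
\author{Claude}
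\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-elementary convex cocompact hyperbolic surface of infinite area, we prove two lower bounds for the number of zeros of twisted Selberg zeta functions in vertical strips. First, a unitary twist of rank at most a power of $\log T$ can have $T^{1+c}$ resonances of height at most $T$ in a fixed strip. Second, a Haar random twist of large rank has on average at least $cT^{1+\delta}(\log T)^{-6}$ such resonances per dimension in the half-plane $\Rea s\ge\delta/2-O((\log T)^{-1/2})$. Here $\delta$ is the dimension of the limit set. For random twists, the fractal Weyl exponent $1+\delta$ and the Jakobson--Naud threshold $\delta/2$ are therefore both attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\Gamma\backslash\mathbb H$ be a non-elementary convex cocompact hyperbolic surface of infinite area. Let $\delta\in(0,1)$ be the Hausdorff dimension of its limit set $\Lambda$. A finite-dimensional unitary representation $\chi$ of $\Gamma$ gives rise to the entire function
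\[
Z(s,\chi)=\prod_{[g]}\prod_{k\ge0}\det\bigl(1-\chi(g)e^{-(s+k)\ell(g)}\bigr)\qquad(\Rea s>\delta),
\]
where $[g]$ runs through the primitive conjugacy classes. Doll and Pohl \cite{DP} determined its divisor. The zeros are the resonances of the twisted Laplacian, together with explicit zeros at the non-positive integers. What remains is to find out how many resonances there are, and where. Let $N_\chi(\sigma,T)$ be the number of resonances with $\Rea s\ge\sigma$ and $|\Ima s|\le T$.

Guillop\'e, Lin and Zworski \cite{GLZ} proved the upper bound
\begin{equation}\label{eq:upper}
N_\chi(\sigma,T)\le C_\sigma\dim\chi\cdot T^{1+\delta}\qquad(T\ge1)
\end{equation}
for trivial $\chi$. Their proof applies to every unitary $\chi$, since the twist only repeats each singular value in it $\dim\chi$ times. The fractal Weyl conjecture \cite{Sj,LSZ} asserts that the exponent $1+\delta$ is attained if $\sigma$ is sufficiently negative. Jakobson and Naud \cite{JN12} conjectured that the resonances of high frequency reach up to the line $\Rea s=\delta/2$ and no further. The general lower bound in strips, due to Guillop\'e and Zworski \cite{GZ}, is only $\Omega(T^{1-\eps})$.

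Our first result goes beyond linear growth by a power of $T$, with twists whose rank is negligible compared with the number of resonances.

\begin{theorem}\label{thm:small}
For each $\sigma<0$ there are $c,C>0$ with the following property. For every sufficiently large $T$ there is a unitary representation $\chi$ of $\Gamma$ such that
\[
\dim\chi\le(\log T)^C\qquad\text{and}\qquad N_\chi(\sigma,T)\ge T^{1+c}.
\]
\end{theorem}

Our second result gives the conjectured exponent, at the conjectured line, for typical twists of large rank. The group $\Gamma$ is free. Let $\chi_N$ be the random representation that sends a Schottky basis to independent Haar elements of $\mathrm U(N)$.

\begin{theorem}\label{thm:haar}
There are $c,C>0$ such that, for all sufficiently large $T$,
\[
\liminf_{N\to\infty}\frac1N\,\E\,N_{\chi_N}\Bigl(\frac\delta2-\frac{C}{\sqrt{\log T}},\,T\Bigr)\ge\frac{c\,T^{1+\delta}}{(\log T)^6}.
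\]
\end{theorem}

We add some remarks on the scope of these results and on earlier work.

\begin{itemize}
\item By Theorem~\ref{thm:haar} and \eqref{eq:upper}, the expected number of resonances per dimension is $T^{1+\delta+o(1)}$ in the limit of large rank, for every $\sigma<\delta/2$. For $\sigma>\delta/2$ and fixed $T$, there are no such resonances with probability tending to one, by Calder\'on--Magee--Naud \cite{CMN} and Collins--Male \cite{CM}.
\item For $\sigma>\delta/2$ the exponent in \eqref{eq:upper} can be lowered \cite{Naud,Dy,Cu,So}. Pohl and Soares \cite{PS} made such an improvement uniform in finite covers. Theorem~\ref{thm:haar} shows that no improvement that is uniform in the twist exists for any $\sigma<\delta/2$.
\item Jakobson and Naud \cite{JN10} proved lower bounds in logarithmic regions, which are superlinear for subgroups of arithmetic groups with $\delta>3/4$. Lower bounds at low frequency in large covers were obtained in \cite{JNS}. A fractal Weyl law was proved for a Walsh model of an open quantum map in \cite{NZ}, and the model operator in Section~\ref{sec:model} is of a similar shape.
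\item If $\Gamma$ has elliptic but no parabolic elements, we may pass to a torsion-free subgroup of finite index and use the Venkov--Zograf formula \cite{FP}. Then Theorem~\ref{thm:small} holds as stated, and Theorem~\ref{thm:haar} holds for the induced random twists.
\item We do not prove either conjecture for a fixed twist. In Theorem~\ref{thm:small} the twist depends on $T$ and the exponent is not sharp. In Theorem~\ref{thm:haar} the rank tends to infinity first.
\end{itemize}

Both proofs leave the unitary twists and then return to them by subharmonicity, in the manner of Herman \cite{He}. The twists in between have the form $\chi_a(1+X_a)$ with $X_a^2=0$. Their inverses are linear in $X_a$, so that the zeta function becomes the determinant of a linear pencil.

\subsection*{Structure of the article}
Section~\ref{sec:objects} introduces these deformations and the potential theory used in both proofs. Section~\ref{sec:model} proves Theorem~\ref{thm:small}. In Section~\ref{sec:free} we bound the determinant of a free model from below. In Section~\ref{sec:random} we transfer this bound to random matrices, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:haar}.

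\section{Fundamental objects}\label{sec:objects}

\subsection{Transfer operators}
We refer to \cite{Bo,FP,PS} for this material. Fix Schottky data for $\Gamma$. They consist of an alphabet $\cA=\cA_+\sqcup\cA_-$ with an involution $a\mapsto\bar a$ exchanging the two halves, disks $D_a$ with real centers and disjoint closures, and generators $\gamma_a=\gamma_{\bar a}^{-1}$ mapping the exterior of $D_{\bar a}$ onto $D_a$. Choose compact intervals $I_a\subset D_a$ with $\gamma_a(I_b)\subset I_a$ for $b\ne\bar a$. For a reduced word $w=w_1\cdots w_n$ write
\[
\gamma_w(x)=\gamma_{w_n}\circ\dots\circ\gamma_{w_1}(x)=y_w-\frac{q_w}{x-\xi_w}.
\]
Then $y_w\in D_{w_n}$, $\xi_w\in D_{\bar w_1}$ and $e^{-Cn}\le q_w\le C\theta^n$. Throughout, $\theta<1$ is fixed and sufficiently close to $1$. Outside $D_{\bar w_1}$, on the other disks, $|\gamma_w'|\asymp q_w$.

Let $\cH$ be the direct sum of the Bergman spaces of the disks. Let $P_a$ be the projections onto the summands, and $Q_a=P_a+P_{\bar a}$. Define $L_af=(\gamma_a')^s f\circ\gamma_a$ on $D_b$ for $b\neq\bar a$, and $L_af=0$ on $D_{\bar a}$. Put $L=\sum_aL_a$ and $L_w=L_{w_1}\cdots L_{w_n}$. Note that $L_w=0$ unless $w$ is reduced.

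A \emph{twist} of rank $N$ is a family $\chi_a\in\mathrm{GL}_N(\C)$ with $\chi_{\bar a}=\chi_a^{-1}$. It corresponds to the representation $\gamma_a\mapsto\chi_a^{-1}$. We write $\chi_w=\chi_{w_1}\cdots\chi_{w_n}$ and $\Xi=\sum_a\chi_a\otimes P_a$. Then
\[
Z(s,\chi)=\det(1-L_\chi),\qquad L_\chi=L\,\Xi=\sum_a\chi_a\otimes L_a.
\]
If $w$ is cyclically reduced, then $\Tr L_w=e^{-s\ell(w)}/(1-e^{-\ell(w)})$ with $\ell(w)\ge c_0|w|$. All other traces vanish. Hence
\begin{equation}\label{eq:euler}
\bigl|\log|Z(s,\chi)|\bigr|\le CN\quad\text{if $\max_a\|\chi_a\|\le e^{c_0x}$ and $\Rea s\ge x+1$.}
\end{equation}
The normalized monomials form an orthonormal basis $(e_j)_{j\ge1}$ of $\cH$ with $\|Le_j\|\le Ce^{C|s|}\theta^j$. Let $s_i(\cdot)$ denote singular values. Rotfel'd's inequality $\det(1+|K+K'|)\le\det(1+|K|)\det(1+|K'|)$ shows that, for any matrices $T_j$,
\begin{equation}\label{eq:growth}
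\log\det\Bigl(1+\Bigl|\sum_jT_j\otimes Le_je_j^*\Bigr|\Bigr)\le C\sum_i\log^2\Bigl(2+e^{C|s|}\sup_j\theta^{j/2}s_i(T_j)\Bigr).
\end{equation}
The indices $i$ for which all $s_i(T_j)$ vanish may be omitted. In particular, $\log|Z(s,\chi)|\le CN(1+|s|)^2$ for bounded twists.

\subsection{Square-zero deformations}
Let $X=(X_a)_{a\in\cA_+}$ be matrices with $X_a^2=0$. We write $\chi(1+X)$ for the twist given by $\chi_a(1+X_a)$ for $a\in\cA_+$, and $\mathbf X=\sum_{a\in\cA_+}X_a\otimes Q_a$. Boldface is used in the same way for other families. If $Z(s,\chi)\ne0$, put $R_\chi=J'(1-L_\chi)^{-1}LJ$, where
\[
J=\sum_{a\in\cA_+}(\chi_a\otimes P_a-1\otimes P_{\bar a}),\qquad J'=\sum_{a\in\cA_+}(1\otimes P_a+\chi_a^{-1}\otimes P_{\bar a}).
\]
Let $g(b,w)$ be the word $bw$, with its first letter deleted if that lies in $\cA_+$ and its last letter deleted if that lies in $\cA_-$.

\begin{lemma}\label{lem:tap}
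We have $Z(s,\chi(1+X))=Z(s,\chi)\det(1-R_\chi\mathbf X)$. If the Neumann series of $L_\chi$ converges, then for $a,a'\in\cA_+$,
\begin{equation}\label{eq:R}
Q_aR_\chi Q_{a'}=\sum\pm\chi_{g(b,w)}\otimes P_bL_w.
\end{equation}
The sum runs over the reduced words $bw$ with $|w|\ge1$ that start with $a$ or $\bar a$ and end with $a'$ or $\bar a'$. The sign is $+$ if the last letter is $a'$. The words $g(b,w)$ in \eqref{eq:R} are distinct, and they are non-empty if $a=a'$.
\end{lemma}

\begin{proof}
Since $(1+X_a)^{-1}=1-X_a$, the deformation adds $J\mathbf XJ'$ to $\Xi$. This gives both formulas. The word $bw$ starts with $\bar a$ if and only if $g(b,w)$ does, and ends with $a'$ if and only if $g(b,w)$ does. So $g(b,w)$ determines $(b,w)$. It is empty only for $bw=a\bar a'$.
\end{proof}

\subsection{Returning to unitary twists}
For a twist of rank $N$ and $0\le K\le\infty$, put $u_K(s,\chi)=\max\{N^{-1}\log|Z(s,\chi)|,-K\}$.

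\begin{lemma}\label{lem:return}
Let $\chi$ be unitary, let $X_a^2=0$ and $\|X_a\|\le\kappa$ with $\kappa$ small, and let $-1\le\Rea s\le1$. Then
\[
u_K\bigl(s+2\kappa/c_0,\chi(1+X)\bigr)\le\int_{\mathbb R}u_K\bigl(s+i\tau,\chi V(\tau)\bigr)\sk(\tau)\,d\tau+C.
\]
The $V_a(\tau)$ are unitary and depend only on $X$ and $\tau$. The kernel $\sk\ge0$ depends only on $\kappa$, has mass at most $1$, and satisfies $\sk(\tau)\le Ce^{-c|\tau|}$ for $|\tau|\ge1$.
\end{lemma}

\begin{proof}
Let $1+X_a=V_a|1+X_a|$ be the polar decomposition, and let $\zeta_0=2\kappa/c_0$. Put $\chi_a^\zeta=\chi_aV_a|1+X_a|^{\zeta/\zeta_0}$. The function $\zeta\mapsto u_K(s+\zeta,\chi^\zeta)$ is subharmonic and of at most quadratic growth on $0\le\Rea\zeta\le6$. On the left boundary $\chi^\zeta$ is unitary. On the right boundary the function is at most $C$, by \eqref{eq:euler}. Now take the harmonic measure of the strip at $\zeta_0$.
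\end{proof}

\begin{lemma}\label{lem:count}
Let $\chi$ be unitary, $|\sigma|\le1$, $T^{1/2}\le H\le T$ and $|t_0|\le2T$. Let $\phi\ge0$ be smooth with $\phi(t)+H^2|\phi''(t)|\le C\exp(-c(|t-t_0|-H)_+/\log T)$. Then, for $K\ge T^5$,
\[
\int u_K(\sigma+it,\chi)\phi(t)\,dt\le C\,\frac{N_\chi(\sigma,4T)}{\dim\chi}+C\,\frac{T^2}H.
\]
\end{lemma}

\begin{proof}
The subharmonic function $u=u_\infty$ is at most $C(1+|t|)^2$ on the disk of radius $10$ about $2+it$, and at least $-C$ at its center. On the disk of radius $5$, its Riesz mass and its $L^2$-norms on vertical segments are therefore $O((1+|t|)^2)$. Since $u_K-u\le u^2/K$, we may replace $u_K$ by $u$.

Let $g(x)=(x-\sigma)_+$ for $x\le2$, continued smoothly so as to vanish for $x\ge3$. Pair $\Delta u$ with $g(x)\phi(t)$. The kink of $g$ yields $\int u(\sigma+it)\phi(t)\,dt$. The terms containing $g''$ and $\phi''$ are $O(H)$ and $O(T^2/H)$. The zeros with $|\Ima s|>4T$, and those that are not resonances, contribute $O(1)$.
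\end{proof}

\section{Model twists of small rank}\label{sec:model}

We construct an alphabet of $m\asymp\log T$ words whose transfer operator is a small perturbation of an invertible matrix of size $T^c$. We then isolate this alphabet by a deformation of rank one. Fix $a\in\cA_+$.

\subsection{The alphabet}
\begin{lemma}\label{lem:alphabet}
There is $C_1$ such that the following holds for every $C_*\ge1$, all large $l$ and $\eta=2^{-C_*l}$, with constants depending on $C_*$. There is a set $U$ of $m\asymp2^l$ reduced words of length $O(l)$ that end with $a$ and do not start with $\bar a$. There are $y\in I_a$, a real $\xi$ with $|y-\xi|\asymp1$, bounded reals $\sx_u,\sy_u$, and numbers $\beta\le\eta$, $2^{-Cl}\le\lambda\le C\beta^2$, $1\le\tau\le2^{C_1l}$ such that, for $u\in U$,
\[
y_u=y+\beta(\sy_u+O(\eta)),\quad \xi_u=\xi+\beta(\sx_u+O(\eta)),\quad \frac{q_u}{(y-\xi)^2}=\lambda(1+O(\eta)).
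\]
Moreover, the matrix $F=(e^{-i\tau\sx_u\sy_b})_{b,u\in U}$ satisfies $\|F^{-1}\|\le\sqrt{2m}$.
\end{lemma}

\begin{proof}
Let $R$ be large in terms of $C_*$. There are at least $3^{Rl}$ reduced words $\alpha$ of length $2Rl$ with a prescribed second half ending with $a$. By the pigeonhole principle, $2^{Rl}$ of them have the same first letter and have the same values of $\log q_\alpha$ and $\xi_\alpha$ up to $\eta$. Read their first halves backwards in $R$ blocks of length $l$. Some common suffix is then preceded by $m_0=2^l$ distinct blocks. Keep one word for each block. The points $y_\alpha$ lie in the cylinder interval of the suffix. Let $\beta\le\eta$ be its length, and let $y\in\Lambda$ be one of its points. The $y_\alpha$ are $c2^{-C_2l}\beta$-separated, with $C_2$ independent of $C_*$, and $q_\alpha\le C\beta$.

Choose letters $g\notin\{\alpha_1,\bar\alpha_1\}$ and $g'\notin\{a,\bar a\}$. For two kept words let $u=g'\alpha'^{-1}g\alpha$, so that $\gamma_u=\gamma_\alpha\gamma_g\gamma_{\alpha'}^{-1}\gamma_{g'}$. Up to $O(\eta)$, the points at which these four maps are composed do not depend on $\alpha$ or $\alpha'$. This gives the three formulas, with $\xi=\gamma_{g'}^{-1}y$ and $\lambda\asymp q_\alpha^2$. Here $\sy$ depends only on $\alpha$, $\sx$ depends only on $\alpha'$, and both families are $c2^{-C_2l}$-separated.

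Let $F_0=(e^{-i\tau\sx_{\alpha'}\sy_\alpha})$ and $\tau_0=2^{(2C_2+2)l}$. The mean of $\Tr(F_0^*F_0)^2$ over $\tau\in[\tau_0,2\tau_0]$ is at most $2m_0^3+Cm_0^42^{-2l}$. Fix $\tau$ with $\Tr(F_0^*F_0)^2\le3m_0^3$, and put $m=\lfloor m_0/12\rfloor$. The $m$ largest eigenvalues of $F_0^*F_0$ add up to at most half of its trace $m_0^2$. The elementary symmetric functions of the eigenvalues therefore satisfy $m\,\mathsf e_m\ge\mathsf e_{m-1}m_0^2/2$.

Sum over all $m\times m$ submatrices $F$. By Cauchy--Binet, the sum of $|\det F|^2$ is $\mathsf e_m$, and the sum of $\|\operatorname{adj}F\|_{\rm HS}^2$ is at most $m_0^2\mathsf e_{m-1}$. So some $F$ has $\|F^{-1}\|^2_{\rm HS}\le2m$. Match its rows $\alpha$ with its columns $\alpha'$ in any way to obtain $U$.
\end{proof}

Fix $0<\eps\le1/2$ and take $l=\lceil\log_2\log T\rceil$. Choose $C_*\ge C_1+10$ so large that $\lambda^\eps\le m^{-10}$. Let $k$ be the largest integer for which
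\[
t_0=\frac{\tau(y-\xi)^2}{2\beta^2\lambda^{k-1}}\le T.
\]
Then $t_0\ge\lambda T$, $k\asymp\log T/l$, $T^c\le m^k\le T$ and $k\tau\eta\le m^{-8}$. Put $H=\eta t_0$. Until Section~\ref{sec:proofsmall} we assume that
\[
s=k+it,\qquad|t-t_0|\le H.
\]

\subsection{The model operator}
Let $D$ be a disk of radius $C\beta$ about $y$ whose concentric half contains all $\gamma_u(D_a)$. For $w\in U^i$ put $\phi_w=\gamma_{w_1}\circ\dots\circ\gamma_{w_i}$. On $\ell^2(U^k;H^\infty(D))$ define the compact operator
\[
(\cW h)_{vb}(x)=\lambda^{-k}\sum_{u\in U}\gamma_u'(\phi_v\gamma_bx)^s\,h_{uv}(\gamma_bx)\qquad(v\in U^{k-1},\ b\in U).
\]

\begin{lemma}\label{lem:gap}
The operator $\cW$ has exactly $m^k$ eigenvalues in $|z|>1/m$, and $\|(z-\cW)^{-1}\|\le Cm^3$ for $|z|=1/m$.
\end{lemma}

\begin{proof}
Put $p=\phi_v\gamma_bx$, $p_1=\phi_v\gamma_by$ and $p_0=\phi_vy$. Then $p-p_0=\lambda^{k-1}\beta(\sy_b+O(k\eta))$ and $t|p-p_1|\le C\tau\eta$. Since $\partial_p\partial_\xi\log(p-\xi)=(p-\xi)^{-2}$,
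\[
\log\frac{\gamma_u'(p)}{\gamma_u'(p_0)}=-2\log\frac{p-\xi}{p_0-\xi}-\frac{2(p-p_0)(\xi_u-\xi)}{(y-\xi)^2}(1+O(\beta)).
\]
Multiplied by $t$, the last term is $-\tau\sx_u\sy_b+O(k\tau\eta)$. In the first term on the right we may replace $p$ by $p_1$. Also $\gamma_u'(p)=\lambda(1+O(\eta))$. Hence
\[
\lambda^{-k}\gamma_u'(p)^s=\vartheta(u,v)\,\vartheta'(v,b)\,F_{bu}+O(m^{-8})
\]
with unimodular $\vartheta$ and $\vartheta'$. Moreover $h(\gamma_bx)=h(\gamma_by)+O(\lambda\|h\|_\infty)$. So $\|\cW-\cW_0\|\le Cm^{-7}$, where
\[
(\cW_0h)_{vb}=\sum_u\vartheta(u,v)\vartheta'(v,b)F_{bu}\,h_{uv}(\gamma_by).
\]
The operator $\cW_0$ has norm at most $m$ and maps into the $m^k$-dimensional space of constants. There it acts by a matrix $M$ which, up to permutations and diagonal unitaries, is a direct sum of copies of $F$. Thus $\|M^{-1}\|\le\sqrt{2m}$. For $|z|=1/m$ the resolvent
\[
(z-\cW_0)^{-1}=z^{-1}\bigl(1+(z-M)^{-1}\cW_0\bigr)
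\]
has norm $O(m^3)$. The claim follows by perturbing the Riesz projection.
\end{proof}

\subsection{Realization by a twist}
Let $R_1=C_3l$ with $C_3$ large. Consider the Hilbert space with an orthonormal basis $(\mathbf e_g)$ indexed by the reduced words of length at most $R_1+1$. Extend left multiplication by each letter of $\cA_+$ to a permutation of this basis. This defines a unitary twist $\psi$ of rank at most $(\log T)^C$. Put $\mathbf e=\mathbf e_\emptyset$ and $\mathbf e'=\sum_{u\in U}\mathbf e_u$. Let $\psi[z]$ be the deformation of $\psi$ by $X_a=z\,\mathbf e\,\mathbf e'^*$, with all other $X_b=0$. By Lemma~\ref{lem:tap},
\begin{equation}\label{eq:K}
Z(s,\psi[z])=Z(s,\psi)\det(1-zK_s),\quad K_s=\sum_{u\in U}P_aL_u+\sum_{|w|\ge R_1}\sum_b\epsilon_{b,w}P_bL_w,
\end{equation}
with $|\epsilon_{b,w}|\le1$. This identity holds whenever $\Rea s$ is large.

\begin{lemma}\label{lem:many}
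If $C_3$ is large enough, then $K_s$ has $m^k$ eigenvalues of modulus greater than $\lambda^k/m$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the $1/t_0$-neighborhoods of the $I_b$ in the hyperbolic metrics of the $D_b$. The generators contract these metrics strictly. So $K_s$ is compact on $H^\infty(\Omega)$, and its generalized eigenfunctions for non-zero eigenvalues extend to the disks. We may therefore work on $H^\infty(\Omega)$. On $\Omega$ we have $|\arg\gamma_w'|\le C/t_0$, so $\|L_w\|\le C(Cq_w)^k$.

Put $K^0=\lambda^{-k}\sum_uP_aL_u$. Define $\mathsf Af=(f\circ\phi_w)_{w\in U^k}$, which is possible because $\phi_w(D)\subset\Omega$. Define also
\[
\mathsf Bh=\lambda^{-k(k+1)}\sum_{w\in U^k}\sum_{u\in U}\bigl((\phi_w\gamma_u)'\bigr)^s\,h_w\circ\gamma_u
\]
on $\Omega\cap D_a$, extended by zero. The chain rule gives
\[
\mathsf AK^0=\cW\mathsf A,\quad K^0\mathsf B=\mathsf B\cW,\quad\mathsf{BA}=(K^0)^{k+1},\quad\mathsf{AB}=\cW^{k+1}.
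\]
Thus $K^0$ and $\cW$ have the same non-zero eigenvalues, with multiplicities, and
\[
(z-K^0)^{-1}=\sum_{i=0}^kz^{-i-1}(K^0)^i+z^{-k-1}\mathsf B(z-\cW)^{-1}\mathsf A.
\]
The norms of $\mathsf A$, of $\mathsf B$ and of $(K^0)^i$ for $i\le k$ are at most $(Cm)^{k+1}$. By Lemma~\ref{lem:gap}, this resolvent has norm at most $T^C$ on $|z|=1/m$, with $C$ independent of $C_3$. On the other hand,
\[
\|\lambda^{-k}K_s-K^0\|\le C(C/\lambda)^k(|\cA|\theta^k)^{R_1}\le T^{C-cC_3}.
\]
For large $C_3$ the number of eigenvalues outside the circle is therefore unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:proofsmall}
We may assume that $\sigma=-2\eps$. Put $z_\zeta=2m\lambda^{-k}\lambda^{-\zeta(1-\eps/4k)}$. On the strip $-k-\eps\le\Rea\zeta\le4k$ consider the subharmonic function
\[
h(\zeta)=\frac1{2\pi}\int_0^{2\pi}\log\bigl|Z\bigl(k+it+\zeta,\psi[e^{i\vartheta}z_\zeta]\bigr)\bigr|\,d\vartheta.
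\]
It grows at most quadratically. Jensen's formula and Lemma~\ref{lem:many} give $h(0)\ge m^k\log2-C\dim\psi$.

On the right boundary, $\Rea s=5k$ and $|z_\zeta|=2m\lambda^{-5k+\eps}$. Consider a cyclic product of the words occurring in \eqref{eq:K}. A word of $U$ contributes a factor $\lambda(1+O(\eta))$ to $e^{-\ell}$ when it acts on the image of another word of $U$, and at most $C\lambda$ otherwise. In the second case the constant is absorbed by the adjacent long word. Hence
\[
|z_\zeta^i\Tr K_s^i|\le C(Cm^2\lambda^\eps)^i,
\]
and so $h\le C\dim\psi$ on the right boundary.

On the left boundary, $\Rea s=-\eps$ and $|z_\zeta|$ has a constant value $z_*\le2m\lambda^{\eps/2}$. The deformation therefore has norm at most $\kappa=m^{-3}$. Let $\sk_1(\tau)\le Ce^{-c|\tau|/k}$ be the density of harmonic measure from $\zeta=0$ on this boundary. We obtain
\[
\frac1{2\pi}\iint\log\bigl|Z(-\eps+it+i\tau,\psi[e^{i\vartheta}z_*])\bigr|\,\sk_1(\tau)\,d\vartheta\,d\tau\ge\frac{m^k}2\qquad(|t-t_0|\le H).
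\]
Integrate this in $t$ against a smooth bump function on $[t_0-H,t_0+H]$ of height $1$. Apply Lemma~\ref{lem:return}, and then apply Lemma~\ref{lem:count} to each of the resulting unitary twists. The shifts by more than $T$ in Lemma~\ref{lem:return} contribute $O(1)$. It follows that some unitary twist $\chi$ of rank $\dim\psi$ satisfies
\[
N_\chi(-2\eps,4T)\ge cHm^k-C\dim\psi\cdot T^2/H.
\]
Since $H\ge T(\log T)^{-C}$ and $m^k\ge T^c$, the theorem follows. \qed

\section{The free model}\label{sec:free}

From now on $T$ is large, $\sigma_1=\frac\delta2+\frac1{2\log T}$ and $s=\sigma_1+it$ with $t\in[T,2T]$. We fix a smooth non-zero function $0\le\varphi\le1$ supported in $[1,2]$. Averages in $t$ refer to the probability measure proportional to $\varphi(t/T)\,dt$.

\subsection{Gibbs measures}
The Ruelle--Perron--Frobenius theorem (see \cite{Bo}) provides a probability measure $\nu$ on $\Lambda$ and a number $r_0$, with $1-r_0\asymp1/\log T$, such that
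\[
\sum_a\int|L_af|^2\,d\nu=r_0\int|f|^2\,d\nu.
\]
Uniformly in $T$, the cylinder $\gamma_w(\Lambda\setminus D_{\bar w_1})$ has diameter $\asymp q_w$ and measure $\asymp r_0^{-|w|}q_w^{2\sigma_1}$. Fix an integer $m\asymp\log T$ with $\theta^m\le T^{-2}$. Then, for intervals $I$ of length at least $1/T$ and for $n\ge m$,
\begin{equation}\label{eq:regular}
\nu(I)\le C|I|^\delta,\qquad\sum_{|w|=n,\ \xi_w\in I}q_w^{2\sigma_1}\le Cr_0^n|I|^\delta.
\end{equation}
For the second bound, note that $\gamma_w^{-1}$ has the same $q_w$ and sends $\infty$ to $\xi_w$.

Define the trace class operator $\rho\ge0$ by $\langle\rho f,f\rangle=\int|f|^2\,d\nu$, and put $\Phi_0(Y)=\sum_aL_aYL_a^*$. Then $\rho$ commutes with every $P_a$, and $\Phi_0^*(\rho)=r_0\rho$.

\subsection{Fuglede--Kadison determinants}
Let $v_a$, $p_a$, $c_a$ ($a\in\cA_+$) be freely independent Haar unitaries, projections of trace $1/2$, and circular elements of variance $1$ in a tracial von Neumann algebra. Write $\operatorname{tr}$ for its trace, $\widetilde{\operatorname{tr}}=\operatorname{tr}\otimes\Tr$, and $\|\cdot\|_p$ for the associated norms. Put $p_a^\perp=1-p_a$.

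For bounded $A$ with $\|A-1\|_1<\infty$, let $\log\Det A=\widetilde{\operatorname{tr}}\log|A|$. By Brown \cite{Br}, $\Det$ is multiplicative and satisfies $\Det(1-KK')=\Det(1-K'K)$. Moreover, $\log\Det$ is upper semicontinuous, and it is subharmonic along holomorphic families.

Haagerup's inequality \cite{Ha} gives $\|L_v^j\|\le(j+1)(\sum_{|w|=j}\|L_w\|^2)^{1/2}\le C_t(j+1)r_0^{j/2}$. So $L_v$ has spectral radius less than $1$. As $\widetilde{\operatorname{tr}}\,L_v^j=0$ for all $j\ge1$, we have $\Det(1-L_v)=1$.

Put $R=\mathbf pR_v\mathbf p^\perp$ and $r=r_0/(4(1-r_0))\asymp\log T$. Define $z>0$ by $z^2r=1+1/m$, and let $\kappa=ez\asymp(\log T)^{-1/2}$. The computation in Lemma~\ref{lem:tap} shows that
\[
\cF(t):=\log\Det(1-\kappa R\mathbf c)=\log\Det\bigl(1-L_{v(1+x)}\bigr),\qquad x_a=\kappa p_a^\perp c_ap_a.
\]
As a function of a complex parameter $\kappa$, this quantity is radial and subharmonic, and it vanishes at $0$. Hence $\cF(t)\ge0$.

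\begin{prop}\label{prop:free}
The average of $\cF(t)$ is at least $cT^\delta(\log T)^{-6}$.
\end{prop}

Let $\cE(B)=\sum_{a\in\cA_+}Q_a(\operatorname{tr}\otimes\mathrm{id})(B)Q_a$. For operators $Y$ on $\cH$ that commute with all $Q_a$, put $\Phi(Y)=\cE(RYR^*)$. By freeness, the coefficients $p_av_gp_{a'}^\perp$ arising from \eqref{eq:R} are orthogonal, with squared norm $1/4$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(Y)=\frac14\sum_b\sum_{j\ge1}P_b\Phi_0^j(Y)P_b,\qquad\Tr\rho\Phi(Y)=r\Tr\rho Y.
\end{equation}

\subsection{The Dyson equation}
\begin{lemma}\label{lem:dyson}
There is a non-zero $Y\ge0$, commuting with all $Q_a$, such that $Y\le z^2\Phi(Y)$ and
\[
m^{-1}\Tr\rho Y\le z^2\sqrt{\cF(t)}\;\|\rho^{1/2}RYR^*\rho^{1/2}\|_2.
\]
\end{lemma}

\begin{proof}
Compress to the span of $e_1,\dots,e_h$, and denote the resulting objects by $R_h$, $\Phi_h$, $\cF_h$. Then $R_h\to R$ in norm and in $\|\cdot\|_1$. Hence $\limsup\cF_h\le\cF$, and $\Phi$ is a compact operator with $\Phi_h\to\Phi$ in norm. By \eqref{eq:Phi}, the spectral radius of $z^2\Phi_h$ exceeds $1$ for large $h$.

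Put $A=1-zR_h\mathbf c$. For $\eta>0$, let $G_1$ and $G_2$ be the conditional expectations of $\eta(A^*A+\eta^2)^{-1}$ and $\eta(AA^*+\eta^2)^{-1}$ onto $W^*(v,p)\otimes M_h(\C)$. We apply the Dyson equation for operator-valued semicircular elements \cite[Chapters 9, 10]{MS} to $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. With $Y=\cE(G_1)$ it reads
\begin{gather*}
G_1=(V_1^{-1}+V_2)^{-1},\qquad G_2=(V_1+V_2^{-1})^{-1},\\
V_1=\eta+z^2R_hYR_h^*,\qquad V_2=\eta+z^2\cE(R_h^*G_2R_h).
\end{gather*}
Its off-diagonal entry says that $A^*(AA^*+\eta^2)^{-1}$ has expectation $1-V_1G_2$. Thus $f_\eta(z)=\frac12\widetilde{\operatorname{tr}}\log(A^*A+\eta^2)$ satisfies
\[
zf_\eta'(z)=n_\eta-\eta\,\widetilde{\operatorname{tr}}\,G_1,\qquad n_\eta:=\widetilde{\operatorname{tr}}\,V_1G_2.
\]
The function $f_\eta$ is convex in $\log z$ and non-negative, so $zf_\eta'(z)\le f_\eta(ez)$. Since $\Det A\ge1$, the operator $A$ has no kernel, and $\eta\,\widetilde{\operatorname{tr}}\,G_1\to0$. We conclude that $\limsup_{\eta\to0}n_\eta\le\cF_h$.

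Next, $V_1-G_1=V_1G_2V_1\ge0$, which gives $Y\le\eta+z^2\Phi_h(Y)$. The operator $V_1^{1/2}G_2V_1^{1/2}$ lies between $0$ and $1$ and has trace $n_\eta$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\Tr\rho\bigl(z^2\Phi_h(Y)-Y\bigr)\le\widetilde{\operatorname{tr}}\,\rho V_1G_2V_1\le\sqrt{n_\eta}\;\|\rho^{1/2}V_1\rho^{1/2}\|_2.
\end{equation}

We claim that $\|Y\|/\eta\to\infty$. Suppose that $Y=O(\eta)$ along a sequence. As $\widetilde{\operatorname{tr}}\,G_2=\widetilde{\operatorname{tr}}\,G_1=\Tr Y$, the operators $V_1$, $V_2$ and $G_2$ are then $O(\eta)$. So a limit $Y_0\ge0$ of $Y/\eta$ satisfies $Y_0=1+z^2\Phi_h(Y_0)$. This forces the spectral radius of $z^2\Phi_h$ to be at most $1$, a contradiction.

Now divide by $\|Y\|$ and let $\eta\to0$ along a subsequence. We obtain $Y_h$ of norm $1$ with $Y_h\le z^2\Phi_h(Y_h)\le z^2\Phi_h(1)$. The operators $\Phi_h(1)$ converge in norm to a compact operator, so a subsequence of $(Y_h)$ converges in norm. Passing to the limit in \eqref{eq:CS} and using \eqref{eq:Phi} completes the proof.
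\end{proof}

\subsection{A fourth moment estimate}
Put $\Theta^2=T^{-\delta}\log T$. Let $E_w\in L^2(\nu)$ be equal to $(\gamma_w')^s$ outside $D_{\bar w_1}$ and to $0$ on $D_{\bar w_1}$. Define
\[
k_n(t)=T^{-2}+r_0^{-n}\Bigl\|\sum_{|w|=n}E_wE_w^*\Bigr\|_{\rm HS}.
\]
The next estimate is a version of Kaufman's argument for projections \cite{Ka}.

\begin{lemma}\label{lem:kaufman}
For $n\ge m$, the average of $k_n^2$ is at most $C\Theta^2$.
\end{lemma}

\begin{proof}
The squared Hilbert--Schmidt norm is at most $C\sum_b\sum_{w,w'}|\int_{I_b}E_w\overline{E_{w'}}\,d\nu|^2$. Write each term as a double integral over $x,x'\in I_b$. The derivative of $\log(\gamma_w'/\gamma_{w'}')$ has constant sign on $I_b$ and size at least $c|\xi_w-\xi_{w'}|$. After averaging in $t$, the integrand is therefore bounded by
\[
Cq_w^{2\sigma_1}q_{w'}^{2\sigma_1}\bigl(1+T|x-x'||\xi_w-\xi_{w'}|\bigr)^{-2}.
\]
By \eqref{eq:regular}, the last factor integrates to at most $C\min\{1,(T|\xi_w-\xi_{w'}|)^{-\delta}\}$. By \eqref{eq:regular} again, each of the $O(\log T)$ dyadic ranges of $|\xi_w-\xi_{w'}|$ contributes $O(r_0^{2n}T^{-\delta})$ to the sum.
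\end{proof}

\begin{lemma}\label{lem:fourth}
There is a function $\Upsilon(t)$ such that the average of $\Upsilon^4$ is at most $CT^{-\delta}(\log T)^6$ and the following holds. Every non-zero $Y\ge0$ with $Y\le z^2\Phi(Y)$ satisfies
\[
\Tr\rho Y>0,\qquad\|\rho^{1/2}RYR^*\rho^{1/2}\|_2\le\Upsilon(t)^2\Tr\rho Y.
\]
\end{lemma}

\begin{proof}
Iterate the hypothesis $m$ times. By \eqref{eq:Phi} there is a probability distribution $(\pi_n)_{n\ge m}$, independent of $t$, such that
\begin{equation}\label{eq:iterate}
Y\le Y':=e\sum_b\sum_{n\ge m}\pi_nr_0^{-n}P_b\Phi_0^n(Y)P_b.
\end{equation}
Write $Y=\sum_if_if_i^*$. Let $M_0^2$ and $M_1^2$ be the maxima of $\sum_i|f_i|^2$ and $\sum_i|f_i'|^2$ on $\bigcup_aI_a$. Then $M_0>0$.

Evaluating \eqref{eq:iterate} on derivatives gives $M_1^2\le C(T^2M_0^2+\theta^{2m}M_1^2)$, and so $M_1\le CTM_0$. Now evaluate \eqref{eq:iterate} at points, and compare the value at $\gamma_wx$ with the mean over the cylinder of $w$. This gives $M_0^2\le C\Tr\rho Y+C\theta^{2m}M_1^2$. Hence $M_0^2\le C\Tr\rho Y$.

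On $\Lambda$ we have $L_wf_i=f_i(x_w)E_w$, with $x_w$ in the cylinder of $w$, up to an error of $\ell^2$-norm $O(q_w^{\sigma_1}\theta^{|w|}M_1)$ in $i$. As operators on $L^2(\nu)$, for $n\ge m$, it follows that $\Phi_0^n(Y)$ is at most $2M_0^2\sum_wE_wE_w^*$ plus a positive operator of trace $O(r_0^nT^{-2}M_0^2)$. Thus, with $\tilde k_i=\sum_n\pi_nk_{n+i}$,
\begin{equation}\label{eq:HS}
\|\rho^{1/2}\Phi_0^i(Y')\rho^{1/2}\|_{\rm HS}\le Cr_0^i\,\tilde k_i\Tr\rho Y\qquad(i\ge0).
\end{equation}

Let $B_j=\rho^{1/2}L_v^jY'^{1/2}$. We estimate $\|B_j\|_4$ as in the Haagerup--Buchholz inequality \cite{Bu}. In $B_j^*B_j$ write each pair of words as $(\alpha\beta,\alpha\beta')$, with $\alpha$ their longest common prefix. The group element $\beta^{-1}\beta'$ determines $(\beta,\beta')$, and its coefficient is
\[
r_0^{j-|\beta|}\,Y'^{1/2}L_\beta^*\rho L_{\beta'}Y'^{1/2}.
\]
Summing the squared norms and using \eqref{eq:HS}, we get
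\[
\|B_j\|_4^4\le\sum_{i=0}^jr_0^{2(j-i)}\|\rho^{1/2}\Phi_0^i(Y')\rho^{1/2}\|_{\rm HS}^2\le Cr_0^{2j}(\Tr\rho Y)^2\sum_{i=0}^j\tilde k_i^2.
\]
The operator $R$ is $\sum_{j\ge1}L_v^j$, multiplied on the left and right by contractions that commute with $\rho$ and $Y'$. Therefore
\[
\|\rho^{1/2}RYR^*\rho^{1/2}\|_2\le\|\rho^{1/2}RY'^{1/2}\|_4^2\le\Bigl(\sum_j\|B_j\|_4\Bigr)^2.
\]
We may thus take $\Upsilon=C\sum_jr_0^{j/2}(\sum_{i\le j}\tilde k_i^2)^{1/4}$. By Lemma~\ref{lem:kaufman} and Minkowski's inequality, its $L^4$-norm in $t$ is $O((\log T)^{5/4}\Theta^{1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Since $z^2\asymp1/m$, Lemmas~\ref{lem:dyson} and~\ref{lem:fourth} give $\cF\ge c\Upsilon^{-4}$. Now apply Jensen's inequality.
\end{proof}

\section{From the free model to random twists}\label{sec:random}

In this section $T$ and $t$ are fixed, and constants may depend on them.

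\begin{prop}\label{prop:transfer}
Let $U$ be the Haar random twist of rank $N$, and let $\eps>0$. There are random matrices $X_a$, independent of $U$, with $X_a^2=0$ and $\|X_a\|\le3\kappa$, such that for every finite $K\ge0$,
\[
\liminf_{N\to\infty}\E\,u_K(s,U(1+X))\ge\cF(t)-\eps.
\]
\end{prop}

The obstacle is the small singular values. For polynomials in Gaussian matrices with finite-dimensional coefficients, it was recently overcome in \cite{Han,CK}; our coefficients have infinite rank. We first remove the small singular values by changing the twist in small rank. We then show that such a change cannot increase the determinant by much on average.

Let $U^0$ be the Haar twist of rank $n$. Independently, let $p_a$ be uniformly random projections of rank $\lfloor n/2\rfloor$, and let $G_a$ be Ginibre matrices of variance $1/n$, replaced by $0$ if $\|G_a\|>3$. Put
\[
X_a=\kappa p_a^\perp G_ap_a,\qquad R=\mathbf pR_{U^0}\mathbf p^\perp,\qquad A=1-\kappa R\mathbf G.
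\]
For $0<\eta<1$ write $\det_\eta A=\prod_i\max\{s_i(A),\eta\}$.

Collins and Male \cite{CM} proved that the norm of any polynomial in independent Haar unitaries, with matrix coefficients, converges almost surely to its norm at free Haar unitaries. By approximation, this also holds for compact coefficients. Together with asymptotic freeness \cite{MS}, it gives the following facts in probability as $n\to\infty$.
\begin{itemize}
\item[(a)] The Neumann series of $L_{U^0}$ converges uniformly, and $\log|Z(s,U^0)|=o(n)$.
\item[(b)] Both $n^{-1}\log\det_\eta A$ and $n^{-1}\log\det_\eta(1-L_{U^0(1+X)})$ converge, and their limits decrease to $\cF(t)$ as $\eta\to0$.
\item[(c)] At most $\varsigma(\eta)n$ singular values of $A$ lie below $\eta$, where $\varsigma(\eta)\to0$ as $\eta\to0$. This uses $\cF(t)>-\infty$.
\end{itemize}

\subsection{Removing the small singular values}
\begin{lemma}\label{lem:span}
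Consider the operators $Q_b\langle\mathbf e'|R_\psi|\mathbf e\rangle Q_a$, where $\psi$ is a unitary twist with $Z(s,\psi)\ne0$ and $\mathbf e\perp\mathbf e'$. Their span is norm dense in the compact operators on $\cH$.
\end{lemma}

\begin{proof}
Take $\psi=\psi^{(d)}\otimes1_d$, with $\psi^{(d)}$ a typical Haar twist of rank $d$, and let $\mathbf e$ be the unit vector corresponding to the identity matrix. As $d\to\infty$, the vectors $\psi_g\mathbf e$ become orthonormal, and \eqref{eq:R} converges uniformly. Take for $\mathbf e'$ the component of $\psi_{g(b,w)}\mathbf e$ orthogonal to $\mathbf e$. This shows that the closed span contains $P_bL_w$ for $|w|\ge2$.

Let $|w|\to\infty$ with $y_w\to y\in\Lambda$ and $\xi_w\to\xi\in\Lambda\setminus D_b$. Then $q_w^{-s}P_bL_w$ tends to the operator $f\mapsto f(y)((\cdot-\xi)^2)^{-s}1_{D_b}$. The evaluations at points of $\Lambda$ separate $\cH$.

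Let $x_b$ be the center of $D_b$. A functional that annihilates the functions $((x-\xi)^2)^{-s}$ for $\xi\in\Lambda\setminus D_b$ annihilates $(1-\frac{x-x_b}{\xi-x_b})^{-2s}$ for all $\xi\notin\overline{D_b}$, by analyticity. Expanding at $\xi=\infty$, we see that it annihilates all polynomials, because $\Rea s>0$.
\end{proof}

\begin{lemma}\label{lem:cure}
There are $\eta_0>0$ and a unitary twist $\psi^0$ with the following property. Assume (a), let $\eta\le\eta_0$, and suppose that $A$ has $j$ singular values below $\eta$. Let $k\ge Cj$ and $\psi=\psi^0\otimes1_k$, and extend $X$ by zero to the space of $U^0\oplus\psi$. Then there are matrices $E_a$ with $\|E_a\|\le1$, $\rk E_a\le2\dim\psi$ and $E_a^2=E_aX_a=X_aE_a=0$ such that
\[
\bigl|Z\bigl(s,(U^0\oplus\psi)(1+E)(1+X)\bigr)\bigr|\ge e^{-Ck}\,|Z(s,U^0)|\,{\det}_\eta A.
\]
\end{lemma}

\begin{proof}
Let $V,W$ be isometries on $\C^j$ with $AV=W\Sigma$ and $A^*W=V\Sigma$, where $\Sigma$ contains the singular values below $\eta$. Since $\|\kappa\mathbf G\|\le1$, the second relation gives $W^*RR^*W\ge1/4$. Put $S_0=R^*WV^*$. The operator $A+\eta RS_0$ is block triangular. Its diagonal blocks are $\Sigma+\eta W^*RR^*W$ and the remaining part of $A$. So its determinant has modulus at least $4^{-j}\det_\eta A$, and its inverse has norm at most $C/\eta$.

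Let $\Pi_h$ be the projection onto $e_1,\dots,e_h$. As $h\to\infty$, both $R(1-\Pi_h)$ and $(1-\Pi_h)R$ tend to $0$ uniformly in $n$. Also $V=\kappa R\mathbf GV+W\Sigma$. For large $h$ and small $\eta_0$, therefore, $\Pi_hS_0\Pi_h$ is as close to $S_0$ as we wish. Apply Lemma~\ref{lem:span} to the $h^2$ matrix units. We obtain fixed operators $T_i=Q_{b_i}\langle\mathbf e_i'|R_{\psi_i}|\mathbf e_i\rangle Q_{a_i}$, finite in number, and an operator
\[
S=\sum_iY_i\otimes T_i,\qquad\rk Y_i\le h^2j,\quad\|Y_i\|\le C.
\]
For this operator, $(A+\eta RS_0)^{-1}\eta R(S-S_0)$ has norm at most $1/2$ and trace norm $O(j)$. Thus $|\det(A+\eta RS)|\ge e^{-Cj}\det_\eta A$.

Put $\psi^0=\bigoplus_i\psi_i$, and factor $-\eta Y_i=Y_i'Y_i''$ through $\C^k$ with both norms $O(\sqrt\eta)$. Let
\[
E_a=\sum_{a_i=a}\mathbf e_i\otimes Y_i''p_a+\sum_{b_i=a}\mathbf e_i'^*\otimes p_a^\perp Y_i'.
\]
The products in the statement vanish, because $p_a\perp p_a^\perp$ and $\mathbf e_i\perp\mathbf e_i'$. By Lemma~\ref{lem:tap} and a Schur complement, the zeta function in question equals $Z(s,U^0)Z(s,\psi)\det(A+\eta RS)$. Finally, $|Z(s,\psi)|\ge e^{-Ck}$.
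\end{proof}

\subsection{Shears}
Fix a subspace $\cS\subset\C^N$ of dimension $d\le N/2$. A \emph{shear} is a matrix $1+E$ such that $E$ maps $\cS$ to $\cS^\perp$ and vanishes on $\cS^\perp$, or conversely.

\begin{lemma}\label{lem:shear}
The following matrices are products of a bounded number of shears with $\|E\|\le1$:
\begin{itemize}
\item[(i)] every $W\in\mathrm{SU}(N)$ with $\rk(W-1)\le d$;
\item[(ii)] every $1+E$ with $E^2=0$, $\|E\|\le1$ and $\rk E\le d/4$.
\end{itemize}
\end{lemma}

\begin{proof}
A subspace of dimension $d$ can be moved onto $\cS$ by a direct sum of plane rotations. Each has angle at most $\pi/2$ and acts in a plane spanned by a vector of $\cS$ and a vector of $\cS^\perp$. Such a map is a product of three shears. In (i) we may therefore assume that $W\in\mathrm{SU}(\cS)$. Then $W=V_1V_2V_1^*V_2^*$ with $V_1,V_2$ unitary.

Identify $\cS$ with a subspace of $\cS^\perp$. For unitary $V$, the matrix $\left(\begin{smallmatrix}0&V\\-V^*&0\end{smallmatrix}\right)$ is a product of three shears, so $\diag(V,V^*)$ is a product of six. The product of the latter matrices for $V=V_1,V_2,(V_2V_1)^*$ is $\diag(W,1)$. This is Whitehead's lemma.

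In (ii), conjugation by a matrix as in (i) turns $1+E$ into a shear.
\end{proof}

\subsection{A Harnack inequality}
Let $G$ be an $n\times d$ matrix of independent complex Gaussians of variance $4/n$. Let $\zeta_1,\dots,\zeta_d$ be independent and rotation invariant, with $\mathbb P(|\zeta_i|>x)=1/(1+x)$. Put $\mathsf X=G\diag(\zeta_i)$.

\begin{lemma}\label{lem:harnack}
For $n\times d$ matrices $E_j$ let
\[
\mathcal P(E_1,E_2,\dots)=\det\Bigl(1-K-\sum_{j\ge1}S_jE_jS_j'\Bigr),
\]
where $K$ is of trace class and $\|S_j\|\|S_j'\|=O(\theta^j)$. Suppose that $|\mathcal P|\le e^{B}$ whenever $\|E_j\|\le\theta^{-j/2}$ for all $j$. Put $p(E)=\mathcal P(E,E,\dots)$. For each $\eps>0$, if $d/n$ is sufficiently small in terms of $\eps$ and $\theta$, then for all $\|E\|\le1$,
\[
\E\log|p(\mathsf X)|\ge\log|p(E)|-\eps M,\qquad M:=B+n-\log|p(E)|.
\]
\end{lemma}

\begin{proof}
Note that $M\ge n$. We write $o(M)$ for quantities that are an arbitrarily small multiple of $M$ when $d/n$ is small.

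Expand $\mathcal P$ into parts that are homogeneous of degree $n_j$ in $E_j$. The corresponding part of $p$ is a linear combination of products of minors, of sizes $n_j\le d$. By Cauchy's estimate it is at most $e^B\theta^{\sum jn_j/2}$ on contractions. Let $q$ be the sum of the parts with $\sum jn_j\le M'=C'M$. For suitable $C'$ we have $|p-q|\le Ce^{-M}|p(E)|$ on contractions. The degree $d'$ of $q$ is at most $2\sqrt{dM'}+d=o(M)$.

Let $V$ consist of the first $d$ columns of a Haar unitary of size $n$. Then $q(V)$ is a matrix coefficient of the representation $\bigoplus\bigotimes_j\bigwedge^{n_j}\C^n$. For any $x,y>0$, its dimension $\mathsf D$ satisfies
\[
\log\mathsf D\le xd'+yM'+n\sum_{j\ge1}\log(1+e^{-x-yj}).
\]
Taking $y$ small and then $x$ large gives $\log\mathsf D=o(M)$. By the maximum principle and the Peter--Weyl theorem, $|q(E)|\le\sup_V|q(V)|\le\mathsf D\,\|q\|_{L^2(V)}$.

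Now decompose by the degrees $\vec d=(d_i)$ in the columns. A column occurs at most once in each minor, so the parts of $q$ satisfy $\sum d_i^2\le2M'$. There are $e^{o(M)}$ such multidegrees, and for each of them $\sum d_i\log(2+d_i)=o(M)$. Hence one of them satisfies
\[
\|p_{\vec d}\|_{L^2(V)}\ge e^{-o(M)}|p(E)|.
\]
The law of $G$ is bi-unitarily invariant, and all its singular values are at least $1$ with probability at least $1/2$. Circular means of $|p_{\vec d}|^2$ increase in each singular value. So the same bound holds in $L^2(G)$.

By Carbery and Wright \cite[Theorem 7]{CW}, a Banach space valued polynomial $f$ of degree $i\ge1$ satisfies
\[
\E\log\|f\|\ge\log\|f\|_{L^2}-i\log(Ci)
\]
for every log-concave probability measure. Apply this to one column at a time, with values in $L^2$ of the later columns. This yields $\E\log|p_{\vec d}(G)|\ge\log|p(E)|-o(M)$.

Finally, $\E\log|1-\zeta_i/a|=\log(1+1/|a|)$ and $\E\log|\zeta_i|=0$. By Hadamard factorization, an entire function $f$ of order zero therefore satisfies $\E\log|f(\zeta_i)|\ge\log|f_j|$ for each of its Taylor coefficients $f_j$. By Rotfel'd's inequality, $p$ has order zero. Applying this to $\zeta_1,\dots,\zeta_d$ in turn gives $\E\log|p(\mathsf X)|\ge\E\log|p_{\vec d}(G)|$.
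\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}
Let $\eps_1>0$ be small, $k=\lfloor\eps_1N\rfloor$, $\psi=\psi^0\otimes1_k$ and $n=N-\dim\psi$. We realize the Haar twist of rank $N$ as $U_a=W_a(U_a^0\oplus\psi_a)$. Here $W_a\in\mathrm{SU}(N)$ is independent of $U^0$ and $X$, sends the last $\dim\psi$ basis vectors to a uniformly random frame, and satisfies $\rk(W_a-1)\le2\dim\psi$. Then $U$ is independent of $X$. Fix $\cS$ of dimension $d=8\dim\psi$.

By (c) and Lemma~\ref{lem:cure} with $\eta$ small, with probability tending to one there is a twist $\chi'$ with $u_\infty(s,\chi')\ge\cF(t)-C\eps_1$. It has the form
\[
\chi_a'=(1+\tilde E_a)W_a^{-1}U_a(1+X_a),
\]
where $\tilde E_a$ is unitarily conjugate to $E_a$. By Lemma~\ref{lem:shear}, $(1+\tilde E_a)W_a^{-1}$ is a product of a fixed number of shears with $\|E\|\le1$. We may take their types to alternate. Let $B_a$ be the product of as many independent random shears of the same types, each built from $\mathsf X$ or its transpose.

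Replace the given shears by the random ones, one at a time, using Lemma~\ref{lem:harnack}. In the function $\mathcal P$, the shear being replaced acts as $1+E_j$ on the $j$-th basis vector of $\cH$. By \eqref{eq:growth} and Ky Fan's inequality $s_{i+i'-1}(KK')\le s_i(K)s_{i'}(K')$, we may take for $B$ the sum of $CN$ and of the terms $C\sum_i\log^2(2+s_i(\mathsf X))$ of the other random shears. Each such term has expectation $O(d)$. We conclude that
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\E\,u_K\bigl(s,BU(1+X)\bigr)\ge\cF(t)-o_{\eps_1}(1),
\end{equation}
where $BU(1+X)$ is the twist given by $B_aU_a(1+X_a)$, and $o_{\eps_1}(1)\to0$ as $\eps_1\to0$. On the exceptional event we used only $u_K\ge-K$.

It remains to remove the matrices $B_a$. The function
\[
f_N(w)=\E\,u_K\bigl(s,|B^*|^wU(1+X)\bigr)\qquad(w\in\C)
\]
is subharmonic. By Haar invariance it depends only on $\Rea w$, so it is convex on $\mathbb R$. For the same reason, $f_N(1)$ is the expectation in \eqref{eq:lower}.

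At $w=2$, the matrices of the twist differ from those of $U^0(1+X)\oplus\psi$ in rank $O(d)$. For any $A'=1-K'$ and $K''$ with $K',K''$ of trace class,
\[
|\det(A'-K'')|\le{\det}_{\eta'}(A')\,\det(1+|K''|/\eta').
\]
By \eqref{eq:growth}, the logarithm of the last factor has expectation $O(d\log^2(2/\eta'))$ in our case. Choose first $\eta'$ and then $\eps_1$ small. By (b), we get $\limsup f_N(2)\le\cF(t)+o_{\eps_1}(1)$. Since $f_N(0)\ge2f_N(1)-f_N(2)$, the proposition follows. \qed

\section{Proof of Theorem~\ref{thm:haar}}\label{sec:proof}

Put $\sigma_0=\sigma_1-6\kappa/c_0$, so that $\sigma_0\ge\delta/2-C(\log T)^{-1/2}$, and take $K=T^5$. Apply Lemma~\ref{lem:return}, with $3\kappa$ in place of $\kappa$, to the twists of Proposition~\ref{prop:transfer}. The twist $UV(\tau)$ is again Haar distributed, and the kernel $\sk$ does not depend on $X$ or $t$. Hence, for each $t\in[T,2T]$,
\[
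\liminf_{N\to\infty}\int\E\,u_K(\sigma_0+it+i\tau,\chi_N)\,\sk(\tau)\,d\tau\ge\cF(t)-C,
\]
where $C$ depends only on the surface. Multiply by $\varphi(t/T)$ and integrate. Fatou's lemma applies because $u_K\ge-K$. With $\phi=\sk*\varphi(\cdot/T)$, Proposition~\ref{prop:free} gives
\[
\liminf_{N\to\infty}\E\int u_K(\sigma_0+it,\chi_N)\phi(t)\,dt\ge\frac{cT^{1+\delta}}{(\log T)^6}-CT.
\]
By Lemma~\ref{lem:count} with $H=T$, the left-hand side is at most
\[
C\liminf_{N\to\infty}\frac1N\,\E\,N_{\chi_N}(\sigma_0,4T)+CT.
\]
Replacing $T$ by $T/4$ completes the proof. \qed

\end{document}
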